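\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Prot}{\mathrm{Prot}}
\newcommand{\Par}{\mathrm{Par}}

\title{Every nontrivial knot admits a topologically protected coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which knots and links occur as topologically protected vortices, that is, which of them have a coloring by a finite group that cannot be untied by reconnections and allowed strand crossings. Every nontrivial knot has one. Among links, the only exceptions are the split unions of connected sums of unknots and Hopf links. Moreover, every prime link has a coloring for which no sequence of these surgeries, however long, leads to a link of smaller Thurston norm. In particular, every prime knot minimizes the genus in its topological sector in a suitable medium. Finally, every hyperbolic link has a coloring that stays protected even if vortex loops of all types may be nucleated.
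\end{abstract}

\section{Introduction}\label{sect:intro}

Kelvin's vortex atoms \cite{thomson} rest on the expectation that every knot can persist as the core of a vortex. In ordinary fluids and scalar superfluids this fails, because knotted vortices untie themselves by reconnecting \cite{kleckner}. The situation is different in an ordered medium whose order parameter space has a non-Abelian fundamental group $G$ \cite{mermin}. Each strand then carries a color in $G$. Two strands can reconnect only if their colors match, and can cross only if their colors commute \cite{poenaru}. A colored link that cannot be reduced to unlinked loops by such surgeries is called \emph{topologically protected}.

Protected links were found by Annala, Zamora-Zamora, and M\"ott\"onen for the quaternion group \cite{AZM}. Annala, Rajam\"aki, and M\"ott\"onen \cite{ARM} used equivariant bordism to prove that the tricolored trefoil is protected, and classified all tricolored links. They later treated knots colored by the binary tetrahedral group \cite{RAM}. Recently, Zahedigolpayegani and Annala \cite{ZA} organized these results by means of the \emph{protection group} $\Prot$, and computed it for several families of dihedral and dicyclic groups. In all of these works the medium is fixed, and one asks which configurations survive in it.

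Here, we take Kelvin's point of view and fix the knot instead. Which knots can be protected by some medium? No single finite group $G$ can serve for all of them: if $p$ and $q$ are prime to $|G|$, then every $G$-coloring of the torus knot $T_{p,q}$ has Abelian image, so that all crossings are allowed. We show that, once the group may vary, there is no obstruction at all. \emph{Every nontrivial knot admits a topologically protected coloring by a finite group.} More generally, a link admits such a coloring if and only if it cannot be assembled from unknots and Hopf links by connected sums and split unions (Theorem~\ref{thm:classification}). A knot is protected by a solvable group if and only if its Alexander polynomial is nontrivial (Theorem~\ref{thm:solvable}).

Protection by itself does not prevent a knot from becoming much simpler. For instance, every protected tricolored link can be reduced to a trefoil \cite{ARM}. Our main result (Theorem~\ref{thm:ground}) excludes such partial decay. \emph{Every prime oriented link has a coloring by a finite group for which no topologically equivalent link has smaller Thurston norm.} Thus a prime knot of genus $g$, suitably colored, can never be transformed into a knot of smaller genus, nor into any link with fewer than $2g+1$ crossings. No restriction is placed on the number of surgeries or on the complexity of the intermediate links.

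There is also a more demanding notion of protection, in which small loops of \emph{every} color in $G$ may be nucleated and may take part in the decay. The tricolored trefoil does not survive this, since the protection group of the full symmetric group $\Sigma_3$ vanishes \cite{ZA}. We prove that every hyperbolic link has a coloring that does survive, and that cannot even be transformed into a torus knot or any other graph link (Theorem~\ref{thm:nucleation}).

In Section~\ref{sect:rank} we construct our conserved quantities, which are ranks of intersection forms on Seifert surfaces. The forms are twisted versions of Milnor's duality pairing \cite{milnor}. The idea of using twisted cup products as invariants of colored links appears in the work of Nosaka \cite{nosaka}. In Section~\ref{sect:class} we show that the ranks can be made large enough to detect the Thurston norm. The main inputs are the theorem of Friedl and Vidussi on twisted Alexander polynomials \cite{FV}, which also underlies the profinite invariance of the knot genus \cite{BF}, and the conjugacy separability of three-manifold groups \cite{HWZ}. The latter lets us control the longitudes of all equivalent links at once. Section~\ref{sect:nucleation} treats nucleation, using a theorem of Wilton and Zalesskii \cite{WZ}.

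\subsubsection*{Conventions}
Links are smooth and lie in $S^3$. The exterior of $\Lc$ is denoted by $X$. A link is \emph{prime} if it is non-split, is not the unknot, and is not a nontrivial connected sum. The exterior of a prime link is irreducible and has incompressible boundary. If $\Lc$ is oriented, then $\phi\colon\pi_1(X)\to\Zb$ sends each positive meridian to $1$, and $X_\infty$ is the corresponding infinite cyclic cover, with deck transformation $t$. Seifert surfaces have no closed components, but may be disconnected. We write $\chi_-(F)=\sum_c\max(0,-\chi(F_c))$, the sum being over the components of $F$. The minimum $x(\Lc)$ of $\chi_-$ over all Seifert surfaces is the Thurston norm of $\phi$ \cite{thurston}. For a knot of genus $g\ge1$ it equals $2g-1$. The centralizer of $s$ in $G$ is denoted by $Z_G(s)$.

\section{Rank invariants of colored links}\label{sect:rank}

We begin with the necessary background \cite{ARM,ZA}. Let $G$ be a finite group, and let $S\subset G$ be closed under conjugation and inversion. A \emph{$(G,S)$-colored link} is a link $\Lc$ with a homomorphism $\psi\colon\pi_1(X)\to G$, considered up to conjugation, that sends all meridians into $S$.

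\begin{defn}\label{def:equiv}
Two $(G,S)$-colored links are \emph{topologically equivalent} if they are related by isotopies and the following moves, each of which takes place in a ball and leaves the coloring outside the ball unchanged:
\begin{enumerate}
\item a saddle reconnection of two strands of matching colors;
\item a crossing change between two strands of commuting colors;
\item the creation or removal of a split unknot with a color in $S$.
\end{enumerate}
A colored link is \emph{topologically protected} if it is not equivalent to a colored unlink.
\end{defn}

A sequence of moves traces out a compact, properly immersed surface $C\subset S^3\times[0,1]$, with one transverse double point for each crossing change. Let $W$ be its exterior, obtained by removing small balls around the double points and then a tubular neighborhood of the rest of $C$. We have a decomposition along tori
\begin{equation}\label{eq:boundary}
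\partial W=X\cup X'\cup E\cup Y,
\end{equation}
where $X$ and $X'$ are the exteriors of the initial and the final link, $E$ is a circle bundle over a compact surface, and $Y$ is a disjoint union of Hopf link exteriors $T^2\times[0,1]$, one for each double point.

\begin{lem}\label{lem:trace}
There is a homomorphism $\Psi\colon\pi_1(W)\to G$ that sends the meridians of $C$ into $S$ and restricts, up to conjugation, to the given colorings of $X$ and $X'$.
\end{lem}
\begin{proof}
This is the argument given for reconnections in \cite{ARM}. By van Kampen's theorem it suffices to treat one move. Outside a four-ball the trace is a product, and the two colorings define a coloring of the link in the boundary of this ball. Inside the ball the trace is an unknotted disk or a standard pair of transverse disks. In both cases the complement deformation retracts to its intersection with the boundary sphere, so the coloring extends.
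\end{proof}

For the rest of this section, $S=S_+\cup S_+^{-1}$, where $S_+$ is a union of conjugacy classes.

\begin{defn}\label{def:datum}
A \emph{test datum} $\Dc$ consists of a surjection $\pi\colon G\to Q$, a homomorphism $\varepsilon\colon Q\to\Zb_e$ with $e\ge3$ and $\varepsilon\pi(S_+)=\{1\}$, and a finite-dimensional representation $V$ of $Q$ over a finite field $\Fb$. Put $H=\ker\varepsilon$. A class in $H^1(H;V)$ is \emph{parabolic} if it restricts to zero on
\[
\pi\big(Z_G(s)\big)\cap H\qquad\text{for every }s\in S_+ .
\]
We denote the space of parabolic classes by $\Par(V)$, and define $\Par(V^*)$ in the same way for the dual representation.
\end{defn}

As $e\ge3$, the sets $S_+$ and $S_+^{-1}$ are disjoint. We orient each $(G,S)$-colored link by requiring its positive meridians to have colors in $S_+$. Then $\varepsilon\pi\psi=\phi\bmod e$, so $\pi\psi$ maps $\pi_1(X_\infty)$ into $H$.

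For a compact oriented surface $F$ with a local system $V$, let
\[
P(F;V)=\ker\big(H^1(F;V)\to H^1(\partial F;V)\big).
\]
By Poincar\'e--Lefschetz duality there is a perfect pairing
\begin{equation}\label{eq:pairing}
P(F;V)\times P(F;V^*)\to\Fb,\qquad (u,v)\mapsto\langle\tilde u\cup v,[F,\partial F]\rangle,
\end{equation}
where $\tilde u\in H^1(F,\partial F;V)$ is any lift of $u$.

\begin{cons}[Rank invariant]\label{cons:rank}
Let $(\Lc,\psi)$ be a $(G,S)$-colored link with a Seifert surface $F$. Write $F$ as a regular fiber of a map $X\to S^1$ representing $\phi$, and lift it to a level set in $X_\infty$. Each boundary curve of $F$ commutes with a meridian, so parabolic classes pull back to $P(F;V)$ and $P(F;V^*)$. Hence \eqref{eq:pairing} defines a bilinear form
\[
B_{\Lc,\psi}\colon\Par(V)\times\Par(V^*)\to\Fb .
\]
The \emph{rank invariant} $r_\Dc(\Lc,\psi)$ is the rank of this form. For the empty link it is zero.
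\end{cons}

The form does not depend on $F$ or on its lift. Indeed, a fundamental domain between $F$ and $tF$ has relative boundary $(t-1)F$. Therefore, up to a universal sign, $[F]=\delta[X]\in H_2(X_\infty,\partial X_\infty)$, where $\delta$ is the connecting homomorphism of
\begin{equation}\label{eq:wang}
0\to C_*(X_\infty,\partial X_\infty)\xrightarrow{\,t-1\,}C_*(X_\infty,\partial X_\infty)\to C_*(X,\partial X)\to0 .
\end{equation}
Conjugating $\psi$ changes the form by the natural action of $Q$ on $\Par(V)$ and $\Par(V^*)$, and so preserves its rank.

\begin{lem}\label{lem:conserved}
Topologically equivalent $(G,S)$-colored links have the same rank invariant.
\end{lem}
\begin{proof}
Let $C$, $W$, and $\Psi$ be as above. The meridians with colors in $S_+$ orient the normal bundle of $C$. By duality, $H_1(W;\Zb)$ is then freely generated by the positive meridians of the components of $C$. Sending them to $1$ defines an infinite cyclic cover $W_\infty$ that extends $X_\infty$ and $X'_\infty$, and $\pi\Psi$ maps $\pi_1(W_\infty)$ into $H$. Let $E_\infty$ and $Y_\infty$ be the preimages of $E$ and $Y$.

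Pull back $u\in\Par(V)$ and $v\in\Par(V^*)$ to $W_\infty$. Since $E$ is an oriented circle bundle, the meridian is central in the fundamental group of each of its components. Thus the fundamental group of each component of $E_\infty$ maps into $\pi(Z_G(s))\cap H$ for some $s\in S_+$. It follows that $u$ and $v$ vanish on $E_\infty$, and that $u$ lifts to $\tilde u\in H^1(W_\infty,E_\infty;V)$.

By \eqref{eq:boundary}, we have $[X]-[X']+[Y]=0$ in $H_3(W,E)$, with suitable orientations. Apply the connecting homomorphism of the sequence \eqref{eq:wang} for the pair $(W,E)$, and evaluate $\tilde u\cup v$. Taking $\psi$ and $\psi'$ to be the restrictions of $\Psi$, we obtain
\[
B_{\Lc,\psi}(u,v)-B_{\Lc',\psi'}(u,v)=\pm\langle\tilde u\cup v,\delta[Y]\rangle .
\]
Each component of $Y$ deformation retracts to a torus in $E$. Hence $v$ vanishes on $Y_\infty$, and the right-hand side is zero.
\end{proof}

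Next we bound the rank in terms of a Seifert surface. For a component $F_c$, let $H_c\subset Q$ be the image of $\pi_1(F_c)$, which is well defined up to conjugation. We call $F_c$ \emph{active} for $\Dc$ if $\chi(F_c)<0$ and the characteristic of $\Fb$ divides $|H_c|$.

\begin{lem}\label{lem:upper}
For every Seifert surface $F$ of $(\Lc,\psi)$,
\[
r_\Dc(\Lc,\psi)\le\sum_{F_c\ \mathrm{active}}\big(|\chi(F_c)|\dim V+\dim V^{H_c}\big).
\]
In particular, the rank invariant of a colored unlink is zero.
\end{lem}
\begin{proof}
The form is a sum of contributions from the components. Disks and annuli contribute nothing, because $P(F_c;V)=0$ for them. If $|H_c|$ is invertible in $\Fb$, then the pullback to $F_c$ factors through $H^1(H_c;V)=0$. The contribution of any other component has rank at most $\dim H^1(F_c;V)=|\chi(F_c)|\dim V+\dim V^{H_c}$.
\end{proof}

\section{Classification of links admitting topologically protected colorings}\label{sect:class}

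Let $\Lc$ be a prime oriented link with $m$ components, and put $\Gamma=\pi_1(X)$. Choose peripheral subgroups $P_i=\langle\mu_i,\lambda_i\rangle$, where $\mu_i$ is a positive meridian and $\lambda_i$ is the longitude with $\phi(\lambda_i)=0$. The $\lambda_i$ are the boundary curves of any Seifert surface. We use the following results.

\begin{enumerate}[(F1)]
\item The fundamental group of a compact orientable three-manifold is conjugacy separable: non-conjugate elements remain non-conjugate in some finite quotient \cite{HWZ}. In particular, it is residually finite.
\item Pulling a class back to a $d$-fold cover multiplies its Thurston norm by $d$ \cite[Corollary 6.13]{gabai}.
\item Let $M$ be a compact, connected, orientable, irreducible three-manifold with nonempty toroidal boundary, and let $\phi\in H^1(M;\Zb)$ have Thurston norm $x>0$. Then there is a unitary representation $U$ of $\pi_1(M)$ such that the twisted Alexander module $H_1(M;U\otimes\Cb[t^{\pm1}])$ has finite dimension, at least $x\dim U$. This follows from the main theorem of \cite{FV}, which provides a $U$ whose twisted Reidemeister torsion is nonzero and has degree $x\dim U$.
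\end{enumerate}

The first lemma controls the centralizers that occur in Definition~\ref{def:datum}. It is an instance of Minasyan's centralizer condition \cite{minasyan}.

\begin{lem}\label{lem:centralizer}
Every finite quotient $\Gamma\to Q$ factors through a finite quotient $G$ such that, for all $i$, the image of $Z_G(\mu_i)$ in $Q$ is contained in the image of $P_i$.
\end{lem}
\begin{proof}
First, $Z_\Gamma(\mu_i)=P_i$. Otherwise there is an essential singular annulus in $X$ bounded by two disjoint meridians of the $i$th component. The annulus theorem \cite{CF} gives an embedded essential annulus with the same boundary. Capping it with meridian disks exhibits $\Lc$ as a nontrivial connected sum, a contradiction.

Write $Q=\Gamma/N$. The subgroup $N\langle\mu_i\rangle$ has finite index, so it is conjugacy separable by (F1). The conjugacy class of $\mu_i$ in it is $\{\nu\mu_i\nu^{-1}:\nu\in N\}$, and this set is therefore closed in the profinite topology of $\Gamma$. For each $q\in Q$ outside the image of $P_i$, choose a lift $\gamma_q\in\Gamma$. Since $Z_\Gamma(\mu_i)=P_i$, we have
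\begin{equation}\label{eq:noncong}
\gamma_q\mu_i\gamma_q^{-1}\ne\nu\mu_i\nu^{-1}\qquad\text{for all }\nu\in N.
\end{equation}
There are finitely many pairs $(i,q)$, so \eqref{eq:noncong} remains true for all of them in some finite quotient $G$ over $Q$. An element of $G$ over $q$ is represented by some $\nu^{-1}\gamma_q$, and by \eqref{eq:noncong} it does not commute with $\mu_i$.
\end{proof}

The second lemma supplies representations for which the intersection form has almost maximal rank.

\begin{lem}\label{lem:module}
Suppose that $x=x(\Lc)>0$, and let $F$ be a Seifert surface with $\chi_-(F)=x$. Let $Q_0$ be a finite quotient of $\Gamma$, and let $T$ be a positive integer. Then $\Gamma\to Q_0$ factors through a finite quotient $Q$ that has a representation $V$, of dimension $D>0$ over a finite field of characteristic greater than $T$, with the following properties.
\begin{enumerate}[(a)]
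\item For some $e\ge3$, the map $\phi\bmod e$ factors through a homomorphism $\varepsilon\colon Q\to\Zb_e$, and $\mu_i^e=1$ in $Q$ for all $i$.
\item If $A\subset Q$ is a subgroup with image $A_0\subset Q_0$, then $\dim V^A\le D/|A_0|$.
\item Let $H=\ker\varepsilon$. On the classes in $H^1(H;V)$ and $H^1(H;V^*)$ that vanish on all $Q$-conjugates of all $\langle\lambda_i\rangle$, the pairing \eqref{eq:pairing} has rank greater than $D(x-\frac12)$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: the representation.} The $\lambda_i$ have infinite order. Hence there is a normal subgroup $\Gamma_0\subset\ker(\Gamma\to Q_0)$ of $\Gamma$, of finite index $d$, such that every $\lambda_i$ has order greater than $6m$ in $\Gamma/\Gamma_0$. By (F2), $\phi$ has norm $dx$ on the corresponding cover. Let $U$ be a representation of $\Gamma_0$ given by (F3), and let $V_\Cb$ be the induced representation of $\Gamma$, of dimension $D=d\dim U$. By Shapiro's lemma,
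\[
H_1(X_\infty;V_\Cb)=H_1(X;V_\Cb\otimes\Cb[t^{\pm1}])
\]
has finite dimension, at least $Dx$. The same holds for $V_\Cb^*$, which is the complex conjugate of $V_\Cb$.

Put the cellular boundary matrices of $X$, with these two coefficient modules, in Smith normal form over $\Cb[t^{\pm1}]$. Choose a finitely generated subring $R\subset\Cb$ over which $U$, the diagonalizing matrices, and their inverses are defined, and in which $T!$ and all nonzero coefficients of the diagonal entries are invertible. The quotient of $R$ by a maximal ideal is a finite field $\Fb$ of characteristic greater than $T$. Let $V$ be induced from the reduction of $U$ to $\Fb$. The ranks of the boundary matrices and the degrees of their diagonal entries are unchanged by the reduction. Passing to dual spaces, we get
\begin{equation}\label{eq:dims}
Dx\le\dim H^1(X_\infty;V)<\infty,\qquad Dx\le\dim H^1(X_\infty;V^*)<\infty .
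\end{equation}

A subgroup of $\Gamma$ whose image in $\Gamma/\Gamma_0$ has order $k$ permutes the $d$ summands of $V$ in orbits of size $k$. Its fixed space therefore has dimension at most $D/k$. This will give (b). It also shows that
\[
b:=\sum_{i=1}^m\dim V^{\lambda_i}<D/6 .
\]
Note that $b$ is the dimension of $H^0(\partial F)$ and of $H^1(\partial F)$, with coefficients in either $V$ or $V^*$.

\emph{Step 2: restriction to the surface.} The lift of $F$ cuts $X_\infty$ into two halves $X^-$ and $X^+$. The finite-dimensional space $H_1(X_\infty;V^*)$ is carried by a compact subset. Applying powers of $t$, we see that it is carried by $X^-$ and also by $X^+$. By the Mayer--Vietoris sequence it is carried by $F$. Dually, $H^1(X_\infty;V)\to H^1(F;V)$ is injective. Let $J$ be its image, and define $J'\subset H^1(F;V^*)$ likewise.

The surface $F$ has no disk components, so
\[
Dx\le\dim H^1(F;V)=Dx+\dim H^0(F;V)\le Dx+b .
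\]
Thus $\dim P(F;V)\ge Dx-b$, and by \eqref{eq:dims} the subspace $J$ has codimension at most $b$. The same holds for $J'$. Since \eqref{eq:pairing} is perfect, its restriction to
\begin{equation}\label{eq:sub}
\big(J\cap P(F;V)\big)\times\big(J'\cap P(F;V^*)\big)
\end{equation}
has rank at least $Dx-3b>D(x-\frac12)$.

\emph{Step 3: the finite quotient.} Put $\Gamma_\infty=\ker\phi$ and $\Gamma_n=\phi^{-1}(n\Zb)$. The groups in \eqref{eq:dims} are finite, so some power $t^n$ with $n\ge3$ acts trivially on both. As $H^2(\Zb;-)=0$, the inflation--restriction sequence shows that $H^1(\Gamma_n;V)\to H^1(\Gamma_\infty;V)$ is onto, and likewise for $V^*$. Choose finitely many cocycles on $\Gamma_n$ that restrict to bases. Each is a homomorphism to one of the finite groups $V\rtimes\mathrm{GL}(V)$ and $V^*\rtimes\mathrm{GL}(V^*)$. Let $N\subset\Gamma_0\cap\Gamma_n$ be a normal subgroup of finite index in $\Gamma$ that is contained in all of their kernels. Set
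\[
e=[\Gamma:N],\qquad Q=\Gamma/(N\cap\Gamma_e).
\]
Then $V$ is a representation of $Q$, and (a) and (b) hold. The subgroup $H$ is the image of $\Gamma_\infty$, because $\Gamma_e=\Gamma_\infty\langle\mu_1^e\rangle$. By construction, the maps $H^1(H;V)\to H^1(\Gamma_\infty;V)$ and $H^1(H;V^*)\to H^1(\Gamma_\infty;V^*)$ are onto.

Hence every class in either factor of \eqref{eq:sub} comes from a class on $H$ whose pullback to $\partial F$ vanishes. Inflation is injective on $H^1$, so this class vanishes on one $Q$-conjugate of each finite group $\langle\lambda_i\rangle\subset H$. Since $Q=H\langle\mu_i\rangle$ and $\mu_i$ commutes with $\lambda_i$, all $Q$-conjugates of $\langle\lambda_i\rangle$ are conjugate in $H$. The class vanishes on all of them, which proves (c).
\end{proof}

We can now prove the main result. The terms $\dim V^{H_c}$ in Lemma~\ref{lem:upper} could be too large for any one test datum, so we use several.

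\begin{thm}\label{thm:ground}
Let $\Lc$ be a prime oriented link. There is a finite group $G$, a set $S=S_+\sqcup S_+^{-1}$, and a $(G,S)$-coloring $\psi$ of $\Lc$ inducing its orientation, such that
\[
x(\Lc')\ge x(\Lc)
\]
for every colored link $(\Lc',\psi')$ that is topologically equivalent to $(\Lc,\psi)$.
\end{thm}
\begin{proof}
Put $x=x(\Lc)$. If $x=0$, take $\psi=\phi\bmod3$. Otherwise, start from the trivial group $Q_0$ and apply Lemma~\ref{lem:module} repeatedly with $T=2x$. This gives a tower of finite quotients
\[
\Gamma\to Q_x\to Q_{x-1}\to\dots\to Q_1\to Q_0,
\]
with homomorphisms $\varepsilon_j$ and representations $V_j$ of dimensions $D_j$. Let $\psi\colon\Gamma\to G$ be the quotient given by Lemma~\ref{lem:centralizer} for $Q_x$, and let $S_+$ be the union of the conjugacy classes of the $\mu_i$. The projections $\pi_j\colon G\to Q_j$ define test data $\Dc_1,\dots,\Dc_x$.

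Every element of $\pi_j(Z_G(\mu_i))$ has the form $\mu_i^k\lambda_i^l$. By (a), if it lies in $\ker\varepsilon_j$, then it is a power of $\lambda_i$. The classes in (c) are therefore parabolic. Lemma~\ref{lem:conserved} now gives
\begin{equation}\label{eq:lower}
r_{\Dc_j}(\Lc',\psi')=r_{\Dc_j}(\Lc,\psi)>D_j\big(x-\tfrac12\big),\qquad j=1,\dots,x.
\end{equation}

Suppose that $\Lc'$ has a Seifert surface $F'$ with $\chi_-(F')\le x-1$. At most $x-1$ of its components have negative Euler characteristic. For each component that is active for some $\Dc_j$, record the least such $j$. Some $j\in\{1,\dots,x\}$ is not recorded, and we fix one. A component that is active for $\Dc_j$ is then also active for some $\Dc_k$ with $k<j$. The image of its fundamental group in $Q_k$, and hence in $Q_{j-1}$, has order greater than $2x$. By (b), its fixed space in $V_j$ has dimension less than $D_j/(2x)$. Lemma~\ref{lem:upper} yields
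\[
r_{\Dc_j}(\Lc',\psi')\le D_j(x-1)+(x-1)\frac{D_j}{2x}<D_j\big(x-\tfrac12\big),
\]
which contradicts \eqref{eq:lower}.
\end{proof}

\begin{cor}\label{cor:genus}
Every prime knot of genus $g$ has a coloring by a finite group such that all equivalent knots have genus at least $g$, and all diagrams of all equivalent links have at least $2g+1$ crossings.
\end{cor}
\begin{proof}
Only the last claim needs an argument. A connected diagram with $c\ge1$ crossings has at least two Seifert circles, so Seifert's algorithm produces a surface with $-\chi\le c-2$. Summing over the connected pieces, any diagram of a link with $x(\Lc')>0$ has at least $x(\Lc')+2$ crossings.
\end{proof}

A \emph{forest of unknots} is a link obtained from the empty link by repeatedly adding either a split unknot or a small meridian circle of an existing component. Equivalently, all of its prime factors are Hopf links.

\begin{thm}\label{thm:classification}
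A link admits a topologically protected $(G,S)$-coloring, for some finite group $G$ and some $S$, if and only if it is not a forest of unknots. In particular, every nontrivial knot admits one.
\end{thm}
\begin{proof}
In any coloring, the color of a meridian circle commutes with that of the strand it encircles. The circle can therefore be split off by an allowed crossing change. By induction, no coloring of a forest is protected.

Now let $\Lc$ have a prime factor $\Lc_0$ other than the Hopf link. We claim that $x(\Lc_0)>0$ for some orientation. If not, the Thurston norm of the exterior of $\Lc_0$ vanishes on a spanning set of classes, and hence identically. The class dual to $\mu_1$ is then represented by disks and annuli, which we may arrange to meet the first boundary torus in a single longitude and the other tori in meridians. The component containing the longitude is not a disk, as the boundary is incompressible. So it is an annulus, and the first component of $\Lc_0$ is a meridian circle of another one. As $\Lc_0$ is prime, it is the Hopf link, a contradiction.

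By Theorem~\ref{thm:ground}, $\Lc_0$ has a protected coloring. The link $\Lc$ is obtained from $\Lc_0$ by inserting tangles into disjoint balls, each of which meets $\Lc_0$ in a trivial arc or not at all. Color all strands of each tangle by the color of that arc, or by one fixed element of $S$ if there is no arc. Inside the balls all crossing changes are allowed, and they reduce the tangles to trivial arcs and split unknots. Thus the colored link $\Lc$ is equivalent to $\Lc_0$, and is protected.
\end{proof}

For knots with nontrivial Alexander polynomial $\Delta$, the medium can be written down explicitly.

\begin{thm}\label{thm:solvable}
A knot admits a topologically protected coloring by a finite solvable group if and only if $\Delta\ne1$. In that case it has a metabelian coloring for which every Seifert surface of every equivalent link has total genus at least $\frac12\deg\Delta$.
\end{thm}
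\begin{proof}
If $\Delta=1$, then the commutator subgroup of the knot group is perfect. Every solvable quotient is cyclic, and all crossing changes are allowed.

Otherwise, choose a prime $p$ that does not divide the extreme coefficients of $\Delta$. Then $A=H_1(X_\infty;\Fb_p)$ has dimension $\deg\Delta$, and $t-1$ is invertible on $A$ because $\Delta(1)=\pm1$. Let $e\ge3$ be a multiple of the order of $t$ on $A$. The knot group surjects onto $G=Q=A\rtimes\Zb_e$. Let $S_+$ be the class of the meridian, let $\varepsilon$ be the projection, and let $V=\Fb_p$ be trivial. The centralizer of a meridian meets $H=A$ trivially, so
\[
\Par(V)=H^1(A;\Fb_p)=H^1(X_\infty;\Fb_p).
\]
The form of Construction~\ref{cons:rank} is Milnor's duality pairing, which is nondegenerate \cite{milnor}. Its rank $\deg\Delta$ is conserved by Lemma~\ref{lem:conserved}. For any Seifert surface $F'$ of an equivalent link, this rank is at most $\dim P(F';\Fb_p)$, which is twice the total genus of $F'$.
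\end{proof}

\section{Protection against nucleation}\label{sect:nucleation}

In this section $S=G$, so that loops of every color may be created. A \emph{graph manifold} is a compact oriented three-manifold that can be cut along tori into pieces $F\times S^1$, where $F$ is a connected oriented surface with nonempty boundary. The tori need not be incompressible. This class contains all orientable Seifert manifolds and is closed under gluing along tori \cite{waldhausen}. A \emph{graph link} is a link whose exterior is a graph manifold. Examples are the iterated torus knots and the empty link.

Fix a closed oriented hyperbolic three-manifold $O$ and a prime $p$. Let $\Pi$ be the profinite completion of $\pi_1(O)$. We use two further results.

\begin{enumerate}[(F1)]
\setcounter{enumi}{3}
\item The group $\pi_1(O)$ is good in the sense of Serre. In particular, $H^3(\Pi;\Fb_p)\to H^3(O;\Fb_p)$ is an isomorphism. This is a consequence of virtual fibering \cite{agol}; see \cite{AFW}.
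\item Every finitely generated pro-$p$ subgroup of $\Pi$ is a free pro-$p$ group. This is proved in \cite{WZ} for the completions of all torsion-free hyperbolic virtually special groups, and $\pi_1(O)$ is such a group by \cite{agol}.
\end{enumerate}

Write $\Pi$ as the inverse limit of a tower of finite quotients $G_1\leftarrow G_2\leftarrow\cdots$. By (F4) we may assume that there is a class $\omega\in H^3(G_1;\Fb_p)$ with $\langle\omega,[O]\rangle\ne0$. We also write $\omega$ for its pullbacks.

\begin{lem}\label{lem:levels}
There are indices $a\le b\le c$ with the following properties.
\begin{enumerate}[(i)]
\item The class $\omega$ vanishes on every Abelian subgroup of $G_a$.
\item If the image of $g\in G_b$ in $G_a$ has order divisible by $p$, then $\omega$ vanishes on $Z_{G_b}(g)$.
\item The image in $G_b$ of every Abelian subgroup of $G_c$ has a cyclic Sylow $p$-subgroup.
\end{enumerate}
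\end{lem}
\begin{proof}
Let $K\subset\Pi$ be a closed subgroup that is Abelian, or that has a nontrivial central pro-$p$ element. Every nontrivial finitely generated closed subgroup of a Sylow $p$-subgroup $K_p$ is contained in a finitely generated one with nontrivial center. By (F5), the latter is free pro-$p$ of rank one. Thus $K_p$ is torsion-free and all of its finite quotients are cyclic. It is trivial or isomorphic to the $p$-adic integers, and so $H^3(K;\Fb_p)=0$.

Suppose that we are given subgroups $A_k\subset G_k$ for infinitely many $k$. After passing to a subsequence, the image of $A_k$ in $G_j$ is eventually a fixed group $K_j$, for each $j$. The inverse limit $K$ of the $K_j$ is a closed subgroup of $\Pi$ that surjects onto each $K_j$. If $K$ is as in the preceding paragraph, then every $K_j$ has cyclic Sylow $p$-subgroups. Moreover, $\omega$ then vanishes on some $K_j$, because $H^3(K;\Fb_p)=\varinjlim H^3(K_j;\Fb_p)$. Hence $\omega$ vanishes on $A_k$ for all large $k$ in the subsequence.

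If the $A_k$ are Abelian, so is $K$. This shows that (i) cannot fail for infinitely many $a$, and that, for any fixed $b$, (iii) cannot fail for infinitely many $c$. Finally, fix $a$, and let $A_k=Z_{G_k}(g_k)$, where $g_k$ has order divisible by $p$ in $G_a$. Along a further subsequence, the $g_k$ converge to a central element of $K$ whose pro-$p$ part is nontrivial. Thus (ii) cannot fail for infinitely many $b$. We choose $a$, $b$, and $c$ in this order.
\end{proof}

\begin{lem}\label{lem:graph}
If $M$ is a closed graph manifold and $f\colon M\to\mathrm{B}G_c$ is any map, then $\langle\omega,f_*[M]\rangle=0$.
\end{lem}
\begin{proof}
All chains have coefficients in $\Fb_p$. Compose $f$ with $\mathrm{B}G_c\to\mathrm{B}G_b$. For each cutting torus $\tau$, let $A_\tau\subset G_b$ be the image of $\pi_1(\tau)$, and lift $f|_\tau$ to the covering space $\mathrm{B}A_\tau$ of $\mathrm{B}G_b$. By (iii), the group $H_2(A_\tau;\Zb)=\Lambda^2A_\tau$ has order prime to $p$. Hence $\tau$ bounds a three-chain $c_\tau$ in $\mathrm{B}A_\tau$. Capping each piece $F\times S^1$ with these chains gives a cycle $z$ in $\mathrm{B}G_b$. Every $c_\tau$ is used twice, with opposite signs, so the sum of the cycles $z$ represents the image of $[M]$. It suffices to prove that $\langle\omega,z\rangle=0$ for each piece.

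Let $g\in G_b$ be the image of the circle factor, and let $k$ be the order of $g$ in $G_a$. The piece lifts to the cover $\mathrm{B}Z_{G_b}(g)$. The covers $\mathrm{B}A_\tau$ of its boundary tori map to this cover, compatibly with the lifts. So $z$ comes from $H_3(Z_{G_b}(g);\Fb_p)$. If $p$ divides $k$, we conclude by (ii).

Suppose that $p$ does not divide $k$, and push $z$ forward to $\mathrm{B}G_a$. Let $\Theta$ be the complex obtained by attaching a two-cell to $S^1$ with degree $k$. The map $F\times S^1\to\mathrm{B}G_a$ extends over $F\times\Theta$, since the homomorphism on fundamental groups does. As $k$ is invertible in $\Fb_p$, the circle bounds a two-chain $\theta$ in $\Theta$. The four-chain $F\times\theta$ shows that $z$ is homologous to a sum of cycles
\[
\pm(\gamma\times\theta)\pm c_\tau,
\]
one for each boundary torus $\tau=\gamma\times S^1$. Such a cycle lifts to the classifying space of the image of $A_\tau$ in $G_a$. This group is Abelian, so $\omega$ vanishes on the cycle by (i).
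\end{proof}

\begin{thm}\label{thm:nucleation}
Every hyperbolic link $\Lc$ has a coloring $\psi$ by a finite group $G$ that is not topologically equivalent, as a $(G,G)$-colored link, to any colored graph link. In particular, $(\Lc,\psi)$ is protected even when loops of all colors may be nucleated, and its class in $\Prot(G)$ is nonzero.
\end{thm}
\begin{proof}
By Thurston's hyperbolic Dehn filling theorem (see \cite{AFW}), there is a closed hyperbolic manifold $O=X\cup R$, where $R$ is a union of solid tori. Let $G=G_c$ be as in Lemma~\ref{lem:levels}, and let $\psi$ be the composite $\pi_1(X)\to\pi_1(O)\to G$.

Suppose that $(\Lc,\psi)$ is equivalent to a colored graph link, with exterior $X'$. In the decomposition \eqref{eq:boundary}, the part $Z=X'\cup E\cup Y$ is a graph manifold with boundary $\partial X$. By Lemma~\ref{lem:trace}, there is a map $W\to\mathrm{B}G$, and we may assume that it agrees on $X$ with the map $O\to\mathrm{B}G$. Orient $W$ so that the two orientations of $X$ agree. Then $M=R\cup(-Z)$ is a closed graph manifold with a map to $\mathrm{B}G$, and
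\[
[M]=[O]-[\partial W]=[O]\qquad\text{in }H_3(G;\Fb_p).
\]
The class $\omega$ is nonzero on $[O]$, and vanishes on $[M]$ by Lemma~\ref{lem:graph}. This is a contradiction. The last assertion follows because colored unlinks are equivalent to the empty link.
\end{proof}

\section{Discussion}\label{sect:discussion}

Every finite group $G$ embeds in some $\SU(n)$, and the order parameter space $\SU(n)/G$ has $\pi_1\cong G$ and $\pi_2=0$. As observed for $\Sigma_3$ in \cite{ARM}, such spaces arise from spontaneous symmetry breaking. Our results therefore show that the topological part of Kelvin's picture can be realized for every knot type. Each prime knot is, in a suitable medium, a vortex whose genus cannot be lowered. A composite knot can be split into its prime factors by reconnections in any medium, so the prime knots are the natural candidates for atoms.

These statements concern topology only. We make no claim about energetic stability, or about the media that are available in the laboratory. The groups of Theorem~\ref{thm:solvable} are explicit, and they already conserve the genus whenever $\deg\Delta=2g$, for example for alternating and fibered knots. By contrast, our proofs of Theorems~\ref{thm:ground} and \ref{thm:nucleation} give no bound on the size of $G$.

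Several questions remain. How fast does the least $n$ for which a finite subgroup of $\SU(n)$ protects a given knot grow with the crossing number? Which non-hyperbolic knots can be protected against nucleation? Finally, Theorem~\ref{thm:nucleation} says that the simplicial volume of a suitably colored hyperbolic link can never drop to zero. Can the coloring be chosen so that, as with the Thurston norm, the volume cannot drop at all?

\begin{thebibliography}{99}

\bibitem{agol} I.~Agol, The virtual Haken conjecture (with an appendix by I.~Agol, D.~Groves, and J.~Manning), \emph{Doc. Math.} 18 (2013), 1045--1087.

\bibitem{ARM} T.~Annala, H.~Rajam\"aki, M.~M\"ott\"onen, Bordism invariants of colored links and topologically protected tricolorings, arXiv:2301.09532.

\bibitem{AZM} T.~Annala, R.~Zamora-Zamora, M.~M\"ott\"onen, Topologically protected vortex knots and links, \emph{Commun. Phys.} 5 (2022), 309.

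\bibitem{AFW} M.~Aschenbrenner, S.~Friedl, H.~Wilton, \emph{3-Manifold Groups}, European Mathematical Society, 2015.

\bibitem{BF} M.~Boileau, S.~Friedl, The profinite completion of 3-manifold groups, fiberedness and the Thurston norm, in \emph{What's Next? The Mathematical Legacy of William P. Thurston}, Princeton University Press, 2020.

\bibitem{CF} J.~W.~Cannon, C.~D.~Feustel, Essential embeddings of annuli and M\"obius bands in 3-manifolds, \emph{Trans. Amer. Math. Soc.} 215 (1976), 219--239.

\bibitem{FV} S.~Friedl, S.~Vidussi, The Thurston norm and twisted Alexander polynomials, \emph{J. Reine Angew. Math.} 707 (2015), 87--102.

\bibitem{gabai} D.~Gabai, Foliations and the topology of 3-manifolds, \emph{J. Differential Geom.} 18 (1983), 445--503.

\bibitem{HWZ} E.~Hamilton, H.~Wilton, P.~Zalesskii, Separability of double cosets and conjugacy classes in 3-manifold groups, \emph{J. Lond. Math. Soc.} 87 (2013), 269--288.

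\bibitem{kleckner} D.~Kleckner, L.~H.~Kauffman, W.~T.~M.~Irvine, How superfluid vortex knots untie, \emph{Nature Phys.} 12 (2016), 650--655.

\bibitem{mermin} N.~D.~Mermin, The topological theory of defects in ordered media, \emph{Rev. Mod. Phys.} 51 (1979), 591--648.

\bibitem{milnor} J.~Milnor, Infinite cyclic coverings, in \emph{Conference on the Topology of Manifolds}, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{minasyan} A.~Minasyan, Hereditary conjugacy separability of right angled Artin groups and its applications, \emph{Groups Geom. Dyn.} 6 (2012), 335--388.

\bibitem{nosaka} T.~Nosaka, Twisted cohomology pairings of knots I; diagrammatic computation, \emph{Geom. Dedicata} 189 (2017), 139--160.

\bibitem{poenaru} V.~Po\'enaru, G.~Toulouse, The crossing of defects in ordered media and the topology of 3-manifolds, \emph{J. Physique} 38 (1977), 887--895.

\bibitem{RAM} H.~Rajam\"aki, T.~Annala, M.~M\"ott\"onen, Topologically protected vortex knots in an experimentally realizable system, \emph{Phys. Rev. Lett.} 133 (2024).

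\bibitem{thomson} W.~Thomson, On vortex atoms, \emph{Proc. Roy. Soc. Edinburgh} 6 (1869), 94--105.

\bibitem{thurston} W.~P.~Thurston, A norm for the homology of 3-manifolds, \emph{Mem. Amer. Math. Soc.} 59 (1986), no.~339, 99--130.

\bibitem{waldhausen} F.~Waldhausen, Eine Klasse von 3-dimensionalen Mannigfaltigkeiten I, II, \emph{Invent. Math.} 3 (1967), 308--333; 4 (1967), 87--117.

\bibitem{WZ} H.~Wilton, P.~Zalesskii, Distinguishing geometries using finite quotients, \emph{Geom. Topol.} 21 (2017), 345--384.

\bibitem{ZA} R.~Zahedigolpayegani, T.~Annala, Protection group of colored links, arXiv:2611.23519.

\end{thebibliography}

\end{document}
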